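\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CLE}{\mathrm{CLE}}
\newcommand{\BD}{\mathbb D}
\newcommand{\BC}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\BE}{\mathbb E}
\newcommand{\CA}{\mathcal A}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CH}{\mathcal H}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Fill}{Fill}
\newcommand{\Step}[2]{\par\smallskip\noindent\emph{Step #1. #2.}}

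\begin{document}

\title[A characterization of the metric on $\CLE_4$]{Locality and conformal invariance\\ characterize the metric on $\CLE_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kammerer, Kavvadias, Miller and Tian proved that the loops of a $\CLE_4$ carry exactly one local, conformally invariant geodesic metric whose balls around the boundary grow as the uniform exploration of Werner and Wu. We remove the hypothesis on the growth of balls: every local, conformally invariant geodesic metric on the loops of a $\CLE_4$ is a deterministic multiple of theirs. We also prove that the loops of a $\CLE_\kappa$ carry no such metric when $\kappa\in(8/3,4)$. In both statements the metric may use randomness beyond that of the loops. If the boundary is collapsed to a point, one need not assume that geodesics exist. It is enough that balls are right-continuous in the radius and that two balls meet exactly when their radii add up to at least the distance between their centers.
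\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

For $\kappa\in(8/3,8)$, the \emph{conformal loop ensemble} $\CLE_\kappa$ \cite{She09,SW12} is a random countable family of loops in a simply connected planar domain. Its law is conformally invariant and has a domain Markov property. When $\kappa>4$ the loops touch, and counting the steps in a chain of touching loops gives a conformally invariant distance between them. When $\kappa\le4$ the loops are disjoint, and there is no obvious substitute for this distance.

At $\kappa=4$ a substitute exists. Werner and Wu \cite{WW13a} found a conformally invariant way to discover the loops of a $\CLE_4$ from the boundary, called the \emph{uniform exploration}. Kammerer, Kavvadias, Miller and Tian \cite{KKMT26a,KKMT26b,KKMT26c} showed that the discovery times are the distances to the boundary for a metric $D_*$ on the loops. This metric is a function of the $\CLE_4$, and it is the limit of the rescaled graph distances as $\kappa\downarrow4$. They credit an earlier, unpublished construction to Sheffield, Watson and Wu.

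The main theorem of \cite{KKMT26c} characterizes $D_*$ by four properties: it is geodesic, it is local, it is conformally invariant, and its distances to the boundary are those of the uniform exploration. The first three are qualitative, while the fourth prescribes a law. The theorem therefore leaves open whether a $\CLE_4$ carries other conformally invariant metrics, whose balls grow in a different way. It also does not address $\kappa<4$. We answer both questions.

\begin{theorem}[Informal version of Theorems~\ref{thm:main} and~\ref{thm:length}]
Up to a deterministic factor, $D_*$ is the only local, conformally invariant geodesic metric on the loops of a $\CLE_4$. For $\kappa\in(8/3,4)$, the loops of a $\CLE_\kappa$ carry no metric with these three properties.
\end{theorem}

The second assertion supports the prediction in \cite[Section~1.1]{KKMT26c} that natural metrics on the loops for $\kappa<4$ should be conformally covariant and not invariant.

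\subsection{Characterizations of random metrics and explorations}

The model for our statement is the theorem of Gwynne and Miller \cite{GM21}, in which qualitative axioms determine the Liouville quantum gravity metric up to a constant. Its proof starts from a bi-Lipschitz comparison of two candidates. As explained in \cite[Section~1.2]{KKMT26c}, the usual arguments for such a comparison fail for conformally invariant metrics. We do not compare two metrics in that way. We show that the axioms force the law of the exploration from the boundary.

This is closer in spirit to the Markovian characterization of CLE by Sheffield and Werner \cite{SW12} and to the classification of percolation interfaces in CLE carpets by Miller, Sheffield and Werner \cite{MSW17}. From those papers we take the idea of studying the loop around a point conditionally on its being discovered very early. The explorations there grow from a boundary point. Ours grows from the whole boundary, and at the outset it could discover several loops at once or attach a loop at several points.

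We use three other known ideas. Identifying a random set through the probabilities that it avoids hulls goes back to Lawler, Schramm and Werner \cite{LSW03}. Adding CLE loops to an independent Brownian-type set is the construction of \cite{WW13b}. Our Markov property is proved by the dyadic approximation familiar from local sets \cite{SS13}, and \cite[Lemma~2.10]{KKMT26b} is a related statement for metric balls.

\subsection{Setup}

Fix $\kappa\in(8/3,4]$. For a simply connected domain $U\subsetneq\BC$, let $\Gamma_U$ be a non-nested $\CLE_\kappa$ in $U$, and put $\Gamma=\Gamma_\BD$. The open region surrounded by a loop $L$ is $\intr(L)$, and its closure is $[L]$. The loop surrounding $z$ is $L(z)$. For $V\subseteq U$ open, $\Gamma_U|_V$ consists of the loops contained in $V$, and
\[
V^\star=V\setminus\overline{\textstyle\bigcup_{L\not\subseteq V}\intr(L)}.
\]

We adopt the conventions of \cite{KKMT26a,KKMT26b,KKMT26c} for a metric $D$ on $\Gamma_U$. The ball $B_t(L;D)$ is the closure of the union of the sets $[M]$ with $D(L,M)\le t$. For $A\subseteq\overline U$, set
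\[
D(A,L)=D(L,A)=\inf\{t\ge0:B_t(L;D)\cap A\ne\emptyset\}.
\]
The ball $B_t(A;D)$ is the closure of the union of $A$ and the sets $[M]$ with $D(A,M)\le t$, and $D(A,A')$ is the infimum of the radii at which it meets $A'$. The boundary of a general $U$ is understood through a conformal map onto $\BD$, and the whole boundary counts as a boundary arc.

A continuous path in $\overline U$ is \emph{admissible} if it enters no $\intr(L)$ and the points lying on loops are dense in its range. Its \emph{length} is the supremum of $\sum_jD(L_{j-1},L_j)$ over finite sequences of loops that it visits in order. The \emph{internal distance} $D(L,M;W)$ is the infimum of the lengths of admissible paths in $W$ from $L$ to $M$. Random metrics are encoded by their values on the loops surrounding rational points.

\subsection{Main results}

\begin{definition}\label{def:geodesic}
Let $D=\{(\Gamma_U,D^U)\}_U$ be a family indexed by the simply connected domains $U\subsetneq\BC$, in which $D^U$ is a random metric on $\Gamma_U$. We call $D$ an \emph{invariant geodesic coupling} if the following hold for every $U$.
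\begin{enumerate}[label=(\Roman*)]
\item \textbf{(Geodesic metric)} Let each of $X,Y$ be a loop or a deterministic boundary arc, the two being disjoint if both are arcs. Almost surely, for all choices of the loops:
\begin{enumerate}[label=(\roman*)]
\item some admissible path from $X$ to $Y$, called a geodesic, has length $D^U(X,Y)$;
\item after mapping $U$ conformally onto $\BD$, the process $t\mapsto B_t(X;D^U)$ is c\`adl\`ag in the Hausdorff metric;
\item if $B_s(X;D^U)$ meets $B_t(Y;D^U)$, then $D^U(X,Y)\le s+t$.
\end{enumerate}
\item \textbf{(Locality)} Fix a simply connected domain $V\subseteq U$ and a boundary arc $I$. Condition on the loops not contained in $V$ and on the balls $B_t(X;D^U)$ with $t\le D^U(X,\partial V^\star)$, where $X$ is $I$ or one of these loops. Then the pairs $(\Gamma_U|_W,D^U(\cdot,\cdot;W))$, indexed by the components $W$ of $V^\star$, are independent, with the laws of $(\Gamma_W,D^W)$.
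\item \textbf{(Conformal invariance)} For every conformal map $\phi$ on $U$, the image of $(\Gamma_U,D^U)$ under $\phi$ has the law of $(\Gamma_{\phi(U)},D^{\phi(U)})$.
\end{enumerate}
\end{definition}

For $\kappa=4$ these are the first three axioms of \cite[Definition~1.2]{KKMT26c}. That definition has one more:
\begin{enumerate}[label=(\Roman*),start=4]
\item \textbf{(Uniform exploration)} The loops $L\in\Gamma_U$ labeled by $D^U(L,\partial U)$ are distributed as a $\CLE_4$ labeled by the discovery times of the uniform exploration.
\end{enumerate}
We use the following result, and nothing else about $D_*$ or the uniform exploration.

\begin{theorem}[{\cite[Theorem~1.3]{KKMT26a}, \cite[Theorem~1.4]{KKMT26b}, \cite[Theorem~1.5]{KKMT26c}}]\label{thm:KKMT}
Let $\kappa=4$. There is a family $D_*$ satisfying \textup{(I)--(IV)} in which each $D_*^U$ is a measurable function of $\Gamma_U$. Any family $D$ satisfying \textup{(I)--(IV)} has $D^U=D_*^U$ a.s.\ for each $U$.
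\end{theorem}

Our main result removes Axiom~(IV) and covers the whole simple phase.

\begin{theorem}[Classification of geodesic couplings]\label{thm:main}
Let $\kappa\in(8/3,4]$ and let $D$ be an invariant geodesic coupling. Then $\kappa=4$, and there is a deterministic $c\in(0,\infty)$ such that $D^U=cD_*^U$ a.s.\ for every simply connected $U\subsetneq\BC$.
\end{theorem}

We deduce this from a classification under weaker hypotheses, which mention neither paths nor boundary arcs. It treats the unit circle as one more loop. Put $\hG=\Gamma\cup\{\partial\BD\}$ and $[\partial\BD]=\partial\BD$. For a metric $d$ on $\hG$ and $X\in\hG$, write
\[
B_t(X)=\overline{\textstyle\bigcup_{d(X,Y)\le t}[Y]},\qquad B_t^-(X)=\overline{\textstyle\bigcup_{d(X,Y)<t}[Y]}.
\]
For a simply connected domain $W\subseteq\BD$ and a loop $L\subset W$, the \emph{exit distance} is
\[
e_W(L)=\inf\{t\ge0:B_t(L)\not\subseteq W\}.
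\]
Collapsing the complement of $W$ to a point gives a function $d_W$ on pairs of elements of $\Gamma|_W\cup\{\partial W\}$:
\[
d_W(L,\partial W)=e_W(L),\qquad d_W(L,M)=d(L,M)\wedge\big(e_W(L)+e_W(M)\big).
\]
For a simply connected domain $V\subseteq\BD$, let $\CG_V$ be the $\sigma$-algebra generated by the loops not contained in $V$ and by those balls $B_t(X)$, with their centers and radii, that are disjoint from $\overline V$. A conformal map $\phi$ onto $\BD$ is \emph{normalized at $z$} if $\phi(z)=0$ and $\phi'(z)>0$.

\begin{definition}\label{def:length}
A random metric $d$ on $\hG$ is an \emph{invariant length metric} if it has the following properties.
\begin{enumerate}[label=(\Alph*)]
\item \textbf{(Length property)} Almost surely, for all $X,Y\in\hG$ and $s,t\ge0$:
\begin{enumerate}[label=(A\arabic*)]
\item $\bigcap_{u>t}B_u(X)=B_t(X)$;
\item $B_s(X)$ meets $B_t(Y)$ if and only if $d(X,Y)\le s+t$.
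\end{enumerate}
\item \textbf{(Conformal invariance)} The law of $(\Gamma,d)$ is preserved by the conformal automorphisms of $\BD$.
\item \textbf{(Locality)} Fix a simply connected domain $V\subseteq\BD$ and $z\in V$. On the event $\{z\in V^\star\}$, let $W$ be the component of $V^\star$ containing $z$, and let $\phi\colon W\to\BD$ be normalized at $z$. On this event, conditionally on $\CG_V$, the image of $(\Gamma|_W,d_W)$ under $\phi$ has the law of $(\Gamma,d)$.
\end{enumerate}
\end{definition}

Following \cite{KKMT26a}, we associate with a metric $D$ on $\Gamma$ the function $D^\partial$ on $\hG\times\hG$ given by
\[
D^\partial(L,\partial\BD)=D(L,\partial\BD),\qquad D^\partial(L,M)=D(L,M)\wedge\big(D(L,\partial\BD)+D(M,\partial\BD)\big).
\]
Proposition~\ref{prop:reduction} shows that this operation turns an invariant geodesic coupling into an invariant length metric.

\begin{theorem}[Classification of length metrics]\label{thm:length}
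Let $\kappa\in(8/3,4]$ and let $d$ be an invariant length metric. Then $\kappa=4$, and $d=c\,(D_*^\BD)^\partial$ a.s.\ for a deterministic $c\in(0,\infty)$.
\end{theorem}

\begin{remark}
Condition (A2) cannot be dropped. The metric that equals $1$ off the diagonal satisfies (A1), (B) and (C) for every $\kappa\in(8/3,4]$. Also, for $\kappa\in(4,8)$ distinct loops touch, so no metric satisfies (I)(iii) or (A2) with $s=t=0$. Thus $\kappa=4$ is the only parameter in $(8/3,8)$ at which either list of axioms can be met. We make no claim about conformally covariant metrics.
\end{remark}

\subsection{Outline}

\smallskip\noindent\emph{Section~\ref{sec:prelim}: Preliminaries.} We collect facts on CLE and conformal maps, derive the geometry of balls from (A), and pass from Definition~\ref{def:geodesic} to Definition~\ref{def:length}.

\smallskip\noindent\emph{Section~\ref{sec:markov}: The exploration from the boundary.} We prove a strong Markov property for the balls around $\partial\BD$ and reduce both theorems to three propositions.

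\smallskip\noindent\emph{Section~\ref{sec:last}: The last step of the exploration.} We uniformize the unexplored domain just before $L(0)$ is discovered. Locality forces the image of $L(0)$ to touch the circle at one point, and to avoid hulls with the same probabilities as a Brownian path together with the CLE loops it meets.

\smallskip\noindent\emph{Section~\ref{sec:law}: Uniqueness in law of the exploration.} The Riemann map of $\intr(L(0))$ is the composition of the earlier steps with the last one. The laws of the composition and of its last factor are both known, and we solve for the remaining factor. This avoids any analysis of the small jumps of the exploration.

\smallskip\noindent\emph{Section~\ref{sec:nonexistence}: Non-existence for $\kappa<4$.} The exploration brings $L(0)$ within distance $\eps$ of a given boundary point with probability at least $\eps^{1+o(1)}$. This forces $\kappa=4$.

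\smallskip\noindent\emph{Section~\ref{sec:recover}: Recovering the metric.} A deterministic argument with filled balls shows that the exit distances determine $d$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conformal loop ensembles}

We recall some facts from \cite{SW12}. Almost surely, the sets $[L]$, $L\in\Gamma$, are pairwise disjoint closed Jordan domains in $\BD$. They are \emph{locally finite}: for each $\eps>0$ only finitely many have diameter above $\eps$. Each fixed point of $\BD$ is a.s.\ surrounded by a loop.

By local finiteness, the union of a compact set with all the $[L]$ that meet it is compact. Call a simply connected domain $W\subseteq\BD$ \emph{saturated} if every $[L]$ is contained in $W$ or disjoint from $W$. If $V$ is simply connected, then $V^\star=V\setminus\bigcup_{L\not\subseteq V}[L]$ and the components of $V^\star$ are saturated.

We need one exponent. Write $\Delta(x,r)$ for the closed Euclidean disk with center $x$ and radius $r$.

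\begin{theorem}[{\cite{SW12}}]\label{thm:exponent}
For $\kappa\in(8/3,4]$, we have $\BP[L(0)\cap\Delta(1,\eps)\ne\emptyset]=\eps^{8/\kappa-1+o(1)}$ as $\eps\to0$.
\end{theorem}

This is the exponent $\beta$ of \cite[Section~4]{SW12}, which is identified as $8/\kappa-1$ later in that paper; see also \cite[Section~2.3]{SWW17}.

\subsection{Conformal maps}

We use Carath\'eodory's kernel theorem and two other classical facts \cite{Pom92,Why42}. By Lindel\"of's theorem, if a bounded holomorphic function on $\BD$ has a limit along a curve ending at $\zeta\in\partial\BD$, then it has the same radial limit at $\zeta$. By the theorems of Torhorst and Carath\'eodory, the Riemann map of a bounded complementary component of a locally connected continuum extends continuously to $\overline\BD$. The next estimate is also standard.

\begin{lemma}\label{lem:modulus}
Let $f\colon\BD\to\Omega\subseteq\BD$ be conformal, with $f(0)=0$ and $\Delta(0,r)\subset\Omega$. If $S\subset\Omega$ is a curve of diameter at most $\eps<1$, then $\diam f^{-1}(S)\le c_r\,\eps^{1/4}$, where $c_r$ depends only on $r$.
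\end{lemma}

\begin{proof}
If $\dist(S,\partial\Omega)\ge\sqrt\eps$, the Schwarz lemma gives $\diam f^{-1}(S)\le2\sqrt\eps$. Otherwise, by the Beurling estimate, a Brownian motion from $0$ hits $S$ before leaving $\Omega$ with probability $O_r(\eps^{1/4})$. By conformal invariance, this probability is at least a universal multiple of $\diam f^{-1}(S)$; see \cite{Law05} for both estimates.
\end{proof}

A \emph{dyadic domain} is a simply connected component of the interior of a finite union of closed dyadic squares contained in $\BD$. There are countably many. Let $C\subseteq\BD$ be a simply connected domain and $z\in C$. Take the union of the closed dyadic squares of side $2^{-n}$ contained in $C$, and let $V_n$ be the component of its interior containing $z$. For large $n$ this is a dyadic domain with $\overline{V_n}\subset C$, and $V_n\uparrow C$. We call $(V_n)$ the \emph{dyadic exhaustion} of $(C,z)$.

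\subsection{Balls of a length metric}

The next lemma is deterministic. By (A1), a ball that misses a compact set still misses it after a small increase of the radius. In particular $e_W(L)>0$, and $B_t(L)\subset W$ if and only if $t<e_W(L)$.

\begin{lemma}\label{lem:balls}
Let $d$ be a metric on $\hG$ satisfying \textup{(A1)} and \textup{(A2)}, and let $X,Y\in\hG$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $d(X,Y)>t$, then $[Y]$ misses $B_t(X)$. If $d(X,Y)=t>0$, then $[Y]$ meets $B_t^-(X)$.
\item For $t>0$ we have $B_t(X)=B_t^-(X)\cup\bigcup_{d(X,Y)=t}[Y]$. Every ball $B_t(X)$ is connected.
\item If $W$ is saturated, $L\subset W$ and $e=e_W(L)$, then $B_e^-(L)\not\subseteq W$.
\item Each component $C$ of $\BD\setminus B_t(\partial\BD)$ is saturated, and $d(L,\partial\BD)=t+e_C(L)$ for all loops $L\subset C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first claim is (A2), since $B_0(Y)=[Y]$. For the second, (A2) shows that $B_\eps(Y)$ meets $B_{t-\eps}(X)\subseteq B_t^-(X)$ for each $\eps\in(0,t)$. Let $\eps\downarrow0$ and use (A1) and compactness.

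(b) The right-hand side is closed by (a) and local finiteness, which gives the identity. Suppose that $B_t(X)$ is the disjoint union of compact sets $F_0\supseteq[X]$ and $F_1\ne\emptyset$. By (A1) there is a smallest $s$ for which $B_s(X)$ meets $F_1$, and $s>0$. Since $F_1$ is open in $B_t(X)$, it meets, and hence contains, some $[Y]$ with $d(X,Y)\le s$. By minimality $d(X,Y)=s$. Then $[Y]$ meets $B_s^-(X)\subseteq F_0$ by (a), a contradiction.

(c) If $B_e^-(L)\subset W$, then by (a) and saturation every $[Y]$ with $d(L,Y)=e$ lies in $W$. By (b) we get $B_e(L)\subset W$, which is false.

(d) The component $C$ is simply connected by (b) and saturated by (a). As $B_s(L)$ is connected, it lies in $C$ exactly when it misses $B_t(\partial\BD)$. By (A2) this happens exactly when $s+t<d(L,\partial\BD)$.
\end{proof}

\subsection{From geodesic couplings to length metrics}

\begin{proposition}\label{prop:reduction}
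If $D$ is an invariant geodesic coupling, then $d=(D^\BD)^\partial$ is an invariant length metric.
\end{proposition}

\begin{proof}
Write $D=D^\BD$ and $t_L=D(L,\partial\BD)$. We have $t_L>0$ by (I)(ii), and $t_L\le D(L,M)+t_M$ by inclusion of balls. So $d$ is a metric, except that the $t_L$ could be infinite. We exclude this in Step~3. Until then we allow it, which does not affect the proof of Lemma~\ref{lem:balls} for finite radii.

\Step{1}{Intersections of $D$-balls} We claim that for $X\in\hG$ and $L\in\Gamma$,
\begin{equation}\label{eq:twoballs}
B_s(X;D)\cap B_t(L;D)\ne\emptyset\quad\Longleftrightarrow\quad D(X,L)\le s+t.
\end{equation}
One direction is (I)(iii). For the other, let $P$ be a geodesic from $X$ to $L$, of length at most $s+t$. We first check that every loop $M$ visited by $P$ satisfies
\begin{equation}\label{eq:between}
D(X,M)+D(M,L)\le D(X,L).
\end{equation}
If $X$ is a loop, this is part of the definition of length. Let $X=\partial\BD$ and $P(u)\in M$. By admissibility there are points $P(u_n)$ on loops $M_n$ that converge to $P(0)\in\partial\BD$. Pass to a subsequence along which $D(M_n,M)\to a$ and $D(M_n,L)\to b$. Then $t_M\le a$ and $t_L\le b$. If $u_n>u$ infinitely often, the chains $M,M_n,L$ give $a+b\le t_L$, contradicting $t_M>0$. So $u_n\le u$ eventually, and the chains $M_n,M,L$ give \eqref{eq:between}.

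By \eqref{eq:between}, each loop visited by $P$ lies in one of the two balls in \eqref{eq:twoballs}. By admissibility these closed sets cover the range of $P$. The range is connected and meets both, so they intersect.

\Step{2}{The length property} The $d$-balls around $\partial\BD$ are the $D$-balls. For a loop $L$,
\begin{equation}\label{eq:wiredballs}
B_t(L)=\begin{cases}B_t(L;D),&t<t_L,\\ B_t(L;D)\cup B_{t-t_L}(\partial\BD;D),&t\ge t_L.\end{cases}
\end{equation}
So (A1) follows from (I)(ii). If two $d$-balls meet, apply \eqref{eq:twoballs} to two intersecting pieces in \eqref{eq:wiredballs} to get $d(X,Y)\le s+t$. (If both pieces are balls around $\partial\BD$, use the triangle inequality through $\partial\BD$.) The converse also follows from \eqref{eq:twoballs}. The only case that needs comment is that of two loops with $t_L+t_M\le s+t$. Here we may assume $t\ge t_M$, and then $B_s(L;D)$ meets $B_{t-t_M}(\partial\BD;D)\subseteq B_t(M)$.

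\Step{3}{The collapsed metric} Let $V$, $W$ and $\phi$ be as in (C). Let $(\Gamma',D')$ be the image of $(\Gamma|_W,D(\cdot,\cdot;W))$ under $\phi$. By (II) and (III), its conditional law given the data in (II) is that of $(\Gamma,D)$.

Let $L\subset W$ with $e=e_W(L)<\infty$, and let $t<e$. Then $B_t(L)=B_t(L;D)$ is a compact subset of $W$. If $D(L,M)\le t$, a geodesic from $L$ to $M$ stays in this ball by \eqref{eq:between}, so $D(L,M;W)=D(L,M)$. Internal distances are never smaller than $D$, so
\begin{equation}\label{eq:sameballs}
B_t(\phi(L);D')=\phi(B_t(L))\qquad\text{for }t<e.
\end{equation}
These sets are compact in $\BD$, and by Lemma~\ref{lem:balls}(c) their union is not relatively compact. Hence $D'(\phi(L),\partial\BD)=e$.

Apply this with $z=0$ and $V=r\BD$, where $r<1$ is such that $\BP[0\in V^\star]>0$. Here $e<\infty$, since some loop is not contained in $V$ and $D$ is finite. It follows that $t_{L(0)}<\infty$ a.s. Thus all the $t_L$ and all exit distances are finite.

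Return to a general $V$, and take loops $L,M\subset W$, $s<e_W(L)$ and $t<e_W(M)$. By \eqref{eq:sameballs}, (A2) and \eqref{eq:twoballs} for $D'$, we have $d(L,M)\le s+t$ if and only if $D'(\phi(L),\phi(M))\le s+t$. So these two distances agree after truncation at $e_W(L)+e_W(M)$. In other words, $\phi$ carries $d_W$ to $(D')^\partial$.

\Step{4}{Conclusion} A $D$-ball that misses $\overline V$ also misses $\partial V^\star$, so it is among the data in (II) with $I=\partial\BD$. By \eqref{eq:wiredballs}, these data determine $\CG_V$. Step~3 now gives (C), and (B) follows from (III).
\end{proof}

\section{The exploration from the boundary: Markov property and main ingredients}\label{sec:markov}

From here through Section~\ref{sec:nonexistence}, $d$ is an invariant length metric. The \emph{label} of a loop is $t_L=d(L,\partial\BD)$, and $\Lambda=\{(L,t_L):L\in\Gamma\}$ is the \emph{labeled ensemble}. We abbreviate
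\[
B_t=B_t(\partial\BD),\qquad B_t^-=B_t^-(\partial\BD),\qquad T_z=t_{L(z)}.
\]
For $t<T_z$, let $C_t(z)$ be the component of $\BD\setminus B_t$ containing $z$. For $t\ge T_z$, put $C_t(z)=\emptyset$. By (A1), $C_t(z)=\bigcup_{s>t}C_s(z)$.

For $0<t\le T_z$, the open set $\intr(L(z))$ misses $B_t^-$, and we let $C_t^-(z)$ be the component of $\BD\setminus B_t^-$ containing it. An open set misses $B_t^-$ exactly when it misses every $B_s$ with $s<t$. Therefore
\begin{equation}\label{eq:kernel}
C_t^-(z)\text{ is the component containing $z$ of the interior of }\textstyle\bigcap_{s<t}C_s(z).
\end{equation}

\subsection{The strong Markov property}

Let $\CF_t$ be generated by the loops with label at most $t$, together with their labels. A \emph{stopping time} is a finite random time $\tau$ with $\{\tau<t\}\in\CF_t$ for all $t$. As usual, $\CF_{\tau+}$ consists of the events $G$ with $G\cap\{\tau<t\}\in\CF_t$ for all $t$.

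\begin{proposition}\label{prop:markov}
Let $\tau$ be a stopping time and $z\in\BD$. Let $\CH$ be generated by $\CF_{\tau+}$ and by the labeled loops not contained in $C=C_\tau(z)$. On $\{\tau<T_z\}$, let $\phi\colon C\to\BD$ be normalized at $z$. On this event, conditionally on $\CH$,
\[
\{(\phi(L),t_L-\tau):L\subset C\}\quad\text{has the law of }\Lambda.
\]
In particular, given $\CF_{\tau+}$, the labeled ensembles in distinct components of $\BD\setminus B_\tau$ are independent.
\end{proposition}

\begin{proof}
We work on $\{\tau<T_z\}$.

\Step{1}{Approximation from inside} Let $(V_n)$ be the dyadic exhaustion of $(C,z)$, which is $\CF_{\tau+}$-measurable. When $z\in V_n^\star$, let $W_n$ be the component of $V_n^\star$ containing $z$, let $\phi_n\colon W_n\to\BD$ be normalized at $z$, and put
\[
\Lambda_n=\{(\phi_n(L),e_{W_n}(L)):L\subset W_n\}.
\]
Let $S\subset C$ be a continuum containing $z$. As $C$ is saturated, the union of $S$ and the $[L]$ meeting it is a compact subset of $C$. For large $n$ it lies in $V_n$, and then $S\subset W_n$. So $W_n\uparrow C$, and $\phi_n\to\phi$ and $\phi_n^{-1}\to\phi^{-1}$ locally uniformly. For $L\subset C$, each ball $B_t(L)$ with $t<e_C(L)$ lies in $W_n$ for large $n$. By Lemma~\ref{lem:balls}(d), it follows that $e_{W_n}(L)\to e_C(L)=t_L-\tau$.

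\Step{2}{The conditioning is exterior data} Fix $n$ and a dyadic domain $V$, and let $G=\{\tau<T_z,\ V_n=V\}$. We claim that $G\cap G'\in\CG_V$ for every $G'\in\CH$.

On $\{B_q\cap\overline V=\emptyset\}$, the loops with label at most $q$ lie outside $V$, and their labels can be read from $(B_s)_{s\le q}$. So the intersection of this event with any event of $\CF_q$ belongs to $\CG_V$. On $G$ the ball $B_\tau$ misses $\overline V$. For $G'\in\CF_{\tau+}$, (A1) therefore gives
\[
G\cap G'=\bigcup_{q\in\mathbb Q_{>0}}\big(G\cap G'\cap\{\tau<q\}\big)\cap\{B_q\cap\overline V=\emptyset\}\in\CG_V.
\]
It remains to consider a loop $L$ in another component $C'$ of $\BD\setminus B_\tau$. It lies outside $V$, and its label is $\tau+\sup\{t:B_t(L)\subset C'\}$. This expression only involves balls that miss $\overline V$, which proves the claim.

\Step{3}{Passage to the limit} Apply (C) and Step~2, and sum over $V$. For $G'\in\CH$ and bounded measurable $F$ we obtain
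\[
\BE[F(\Lambda_n);\,G',\,\tau<T_z,\,z\in V_n^\star]=\BE[F(\Lambda)]\;\BP[G',\,\tau<T_z,\,z\in V_n^\star].
\]
Fix $x\in\BD$. On $G$ the point $\phi^{-1}(x)$ is $\CG_V$-measurable, so by (C) it is a.s.\ surrounded by a loop if it lies in $W_n$. It does lie in $W_n$ for large $n$. By Step~1, the loop of $\Lambda_n$ around $x$ and its label thus converge a.s.\ to those of the ensemble in the statement, loops being compared in the Hausdorff metric. To finish, let $n\to\infty$, taking for $F$ a bounded continuous function of the labeled loops around finitely many points.
\end{proof}

By Proposition~\ref{prop:markov}, the variable $T=T_0\in(0,\infty)$ is memoryless, hence exponential. We say that $d$ has \emph{unit rate} if $\BE T=1$. The axioms are preserved under multiplication by a positive constant, so this can always be arranged.

\subsection{Main ingredients}

\begin{proposition}\label{prop:law}
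For a given $\kappa$, all invariant length metrics of unit rate give the same law to $\Lambda$.
\end{proposition}

\begin{proposition}\label{prop:kappa}
If an invariant length metric exists, then $\kappa=4$.
\end{proposition}

\begin{proposition}\label{prop:recover}
Let $d$ and $\widetilde d$ be metrics on the same configuration $\hG$, both satisfying \textup{(A1)} and \textup{(A2)}. Suppose that they have the same labels, and the same exit distances $e_W$ for every component $W$ of $V^\star$ and every dyadic domain $V$. Then $d=\widetilde d$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:length} assuming Propositions~\ref{prop:law}--\ref{prop:recover}]
By Proposition~\ref{prop:kappa}, $\kappa=4$. By Theorem~\ref{thm:KKMT} and Proposition~\ref{prop:reduction}, $d_*=(D_*^\BD)^\partial$ is an invariant length metric and a function of $\Gamma$. Rescale $d$ and $d_*$ to unit rate, and let $\Phi$ be the measurable map which produces the labels of $d_*$ from $\Gamma$. By Proposition~\ref{prop:law}, the labels of $d$ are also a.s.\ given by $\Phi(\Gamma)$. By (C), for either metric the exit distances from a component $W$ of $V^\star$ are a.s.\ obtained by applying $\Phi$ to $\phi(\Gamma|_W)$. There are countably many dyadic $V$, so Proposition~\ref{prop:recover} gives $d=d_*$ a.s.
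\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:length}]
By Proposition~\ref{prop:reduction} and Theorem~\ref{thm:length}, $\kappa=4$ and there is a deterministic $c$ such that a.s.\ $D^\BD(L,\partial\BD)=cD_*^\BD(L,\partial\BD)$ for all $L$. So $c^{-1}D$ satisfies (IV) in $\BD$, and by (III) in every domain. It also satisfies (I)--(III). Theorem~\ref{thm:KKMT} gives $c^{-1}D^U=D_*^U$ a.s.
\end{proof}

\section{The last step of the exploration}\label{sec:last}

Assume from now on that $d$ has unit rate. Write $C_t=C_t(0)$ and $C_-=C_T^-(0)$. Let
\[
f_t\colon\BD\to C_t\quad(t<T),\qquad f_-\colon\BD\to C_-,\qquad g\colon\BD\to\intr(L(0))
\]
be the conformal maps that fix $0$ and have positive derivative there. The map $g$ extends to a homeomorphism from $\overline\BD$ onto $[L(0)]$. By \eqref{eq:kernel} and the kernel theorem, $f_t\to f_-$ and $f_t^{-1}\to f_-^{-1}$ locally uniformly as $t\uparrow T$. We write $\BP_\delta=\BP[\,\cdot\mid T\le\delta]$.

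\subsection{The loop at the moment of its discovery}

\begin{lemma}\label{lem:k}
Almost surely, as $t\uparrow T$, the maps $f_t^{-1}\circ g$ converge uniformly on $\overline\BD$ to an injective map $k$, which equals $f_-^{-1}\circ g$ on $\BD$. The closed Jordan domain $K=k(\overline\BD)$ meets $\partial\BD$. At each point of $K\cap\partial\BD$, the radial limit of $f_-$ exists and lies on $L(0)$.
\end{lemma}

\begin{proof}
For $t<T$ we have $[L(0)]\subset C_t$. Apply Lemma~\ref{lem:modulus} to the images under $g$ of segments in $\overline\BD$. It shows that the maps $f_t^{-1}\circ g$ are equicontinuous on $\overline\BD$. They converge on $\BD$, so they converge uniformly.

If $k(\zeta)\in\BD$, then $g(\zeta)=f_-(k(\zeta))$. If $k(\zeta)\in\partial\BD$, then $|\zeta|=1$ and $f_-$ tends to $g(\zeta)\in L(0)$ along the curve $r\mapsto k(r\zeta)$. By Lindel\"of's theorem, $g(\zeta)$ is then the radial limit of $f_-$ at $k(\zeta)$. In both cases $k(\zeta)$ determines $g(\zeta)$, so $k$ is injective.

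If $K\subset\BD$, then $[L(0)]=f_-(K)$ misses $B_T^-$. This contradicts Lemma~\ref{lem:balls}(a).
\end{proof}

Let $\tau_\delta$ be the largest integer multiple of $\delta$ that is strictly less than $T$.

\begin{lemma}\label{lem:discrete}
The ensemble $f_{\tau_\delta}^{-1}(\Gamma|_{C_{\tau_\delta}})$ is independent of $f_{\tau_\delta}$ and has the law of $\Gamma$ under $\BP_\delta$. Consequently $k$ is independent of $f_-$, and as $\delta\to0$ the law of $g$ under $\BP_\delta$ converges to the law of $k$, for the uniform topology on $\overline\BD$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:markov} at time $j\delta$. On $\{T>j\delta\}$, the event $\{\tau_\delta=j\delta\}$ says that the loop around $0$ in the new labeled ensemble has label at most $\delta$. Summing over $j\ge0$ gives the first claim. The others follow because $(f_{\tau_\delta},f_{\tau_\delta}^{-1}\circ g)\to(f_-,k)$ a.s.
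\end{proof}

\subsection{The law of the last step}

Run a Brownian motion from $0$, independent of $\Gamma$, until it hits $\partial\BD$. Let $H$ be the union of its range and all the sets $[L]$ that it meets. Then $H$ is compact, and $H\cap\partial\BD$ is a single uniformly distributed point. The law of $H$ depends only on $\kappa$.

Let $\CA$ be the family of finite unions $A$ of closed disks such that $0\notin A$ and $A\cup\partial\BD$ is connected. Let $\CA_0$ be the countable subfamily in which all centers and radii are rational. Both families are closed under finite unions. A point of $\BD\setminus K$ can be joined to $\partial\BD$ by a path avoiding the Jordan domain $K$. Therefore
\begin{equation}\label{eq:cover}
\BD\setminus K=\BD\cap\bigcup\{A\in\CA_0:A\cap K=\emptyset\}.
\end{equation}
We write $|\cdot|$ for the uniform probability measure on $\partial\BD$.

\begin{proposition}\label{prop:K}
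Almost surely $K\cap\partial\BD$ consists of one point $\xi$, and $\xi$ is uniformly distributed. For every $A\in\CA$,
\begin{equation}\label{eq:restriction}
\BP[K\cap A=\emptyset]=\BP[H\cap A=\emptyset].
\end{equation}
In particular, the law of $k$ depends only on $\kappa$.
\end{proposition}

\begin{proof}
Write $h(A)=\BP[H\cap A=\emptyset]$.

\Step{1}{Removing the loops that meet $A$} Let $V$ be the component of $\BD\setminus A$ containing $0$, which is simply connected. Put
\[
E=\{[L(0)]\cap A=\emptyset\}=\{0\in V^\star\}.
\]
On $E$, let $W$ be the component of $V^\star$ containing $0$, and let $\psi\colon\BD\to W$ be conformal with $\psi(0)=0$ and $\psi'(0)>0$.

The domain $W$ is a complementary component of the union of $\partial\BD\cup A$ and the sets $[L]$ that meet $A$. This union is a locally connected continuum, because it is obtained from one by attaching closed Jordan domains whose diameters tend to zero. So $\psi$ extends continuously to $\overline\BD$. Put
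\[
J=\{\zeta\in\partial\BD:\psi(\zeta)\in\partial\BD\}.
\]
Given $\Gamma$, the Brownian motion leaves $W$ at a point of $\partial\BD$ with probability $|J|$. All but finitely many points of $A\cap\partial\BD$ are interior to $A$. So, up to a null event, the Brownian motion leaves $W$ in this way exactly when $H$ misses $A$. Off $E$, the set $H\supseteq[L(0)]$ meets $A$. Thus
\begin{equation}\label{eq:hA}
h(A)=\BE[\,|J|\,\one_E].
\end{equation}

On $E$, let $(\Gamma',d')$ be the image of $(\Gamma|_W,d_W)$ under $\psi^{-1}$, and use primes for the objects associated with it. By (C), given $\CG_V$ it has the law of $(\Gamma,d)$. We have $T'=e_W(L(0))\le T$ and $[L(0)]=\psi([L'(0)])$. In particular $T\le\delta$ implies $T'\le\delta$, so that
\begin{equation}\label{eq:domination}
\BP_\delta[E\cap G]\le\BP[G]\qquad\text{for all }G\in\CG_V.
\end{equation}

\Step{2}{The lower bound} Let $Z'$ be the intersection of $\partial\BD$ with the $d'$-ball $B^-_{T'}(L'(0))$. It is non-empty by Lemma~\ref{lem:balls}(a). Suppose that $Z'$ meets $J$. Since $\psi$ is continuous, the loops $M\subset W$ with $d_W(L(0),M)<T'$ then accumulate at a point of $\partial\BD$. For these loops $d_W(L(0),M)=d(L(0),M)$, because the other term in the definition of $d_W$ exceeds $T'$. So $B_{T'}(L(0))$ meets $\partial\BD$, and $T\le T'$ by (A2).

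By (B), rotating $Z'$ does not change the conditional law of $(T',Z')$. A uniformly rotated non-empty set meets $J$ with probability at least $|J|$. Together with \eqref{eq:hA}, this gives
\[
\BP[E,\,T\le\delta]\ge\BP[E,\,T'\le\delta,\,Z'\cap J\ne\emptyset]\ge h(A)\,\BP[T\le\delta].
\]
Apply this to the closed $\eps$-neighborhood $A^\eps$ of $A$, which belongs to $\CA$ for small $\eps$. By Lemma~\ref{lem:discrete} and the portmanteau theorem, $\BP[\dist(K,A)\ge\eps]\ge h(A^\eps)$. Letting $\eps\downarrow0$ yields
\begin{equation}\label{eq:lower}
\BP[K\cap A=\emptyset]\ge h(A).
\end{equation}

\Step{3}{There is one contact point} Let $I\subset\partial\BD$ be a closed arc. Apply \eqref{eq:lower} to sets of $\CA$ that contain $I$ and lie in smaller and smaller neighborhoods of $I$. We obtain
\[
\BP[K\cap I\ne\emptyset]\le\BP[H\cap I\ne\emptyset]=|I|.
\]
Cover $\partial\BD$ by $n$ closed arcs of measure $1/n$. The number of these arcs that meet $K$ has mean at most $1$, and it is at least $1$ by Lemma~\ref{lem:k}. So it equals $1$ a.s., for every $n$. Hence $K\cap\partial\BD$ is a single point $\xi$. Its law is uniform by rotation invariance.

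\Step{4}{The upper bound} Let $\eta>0$. On $E\cap\{T\le\delta\}$ we have $T'\le\delta$, so
\[
\BP_\delta[E]\le\BP_\delta\big[\dist(L(0),\partial\BD)\ge\eta\big]+\frac{\BP\big[E,\ T'\le\delta,\ \dist(\psi([L'(0)]),\partial\BD)\le\eta\big]}{\BP[T\le\delta]}.
\]
The first term tends to $0$ with $\delta$, by Lemma~\ref{lem:discrete} and because $K$ meets $\partial\BD$. For the second, condition on $\CG_V$ and apply Lemma~\ref{lem:discrete} to $(\Gamma',d')$. The condition on $[L'(0)]$ is closed, because $\psi$ is continuous on $\overline\BD$. Let $K'$ be a copy of $K$ independent of $\CG_V$, with contact point $\xi'$. The portmanteau theorem and Fatou's lemma give
\[
\limsup_{\delta\to0}\BP_\delta[E]\le\BP[E,\ \dist(\psi(K'),\partial\BD)\le\eta].
\]
As $\eta\downarrow0$, the right-hand side decreases to $\BP[E,\ \xi'\in J]$. By Step~3 and \eqref{eq:hA}, this equals $h(A)$. Avoiding $A$ is an open condition, so $\BP[K\cap A=\emptyset]\le\liminf_{\delta\to0}\BP_\delta[E]\le h(A)$. This proves \eqref{eq:restriction}.

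\Step{5}{Conclusion} Since $\CA_0$ is closed under finite unions, \eqref{eq:restriction} determines the joint law of the events $\{K\cap A=\emptyset\}$, $A\in\CA_0$. By \eqref{eq:cover}, these events determine $K\cap\BD$. They therefore determine the interior of $K$ and its Riemann map $k$.
\end{proof}

\subsection{Nothing else happens at the last step}

The next two lemmas will let us pass from one target point to several.

\begin{lemma}\label{lem:noties}
Almost surely, $L(0)$ is the only loop with label $T$ whose interior lies in $C_-$, and $C_-\setminus[L(0)]$ is connected.
\end{lemma}

\begin{proof}
We have $C_-\setminus[L(0)]=f_-(\BD\setminus K)$. This set is connected, since $K$ is a closed Jordan domain meeting $\partial\BD$ at one point.

Suppose that with positive probability there is a second such loop $M$. The open set $O=f_-^{-1}(\intr(M))$ misses $K$. By Lemma~\ref{lem:balls}(a), it is not relatively compact in $\BD$. By \eqref{eq:cover}, we can fix $A\in\CA_0$ and a rational point $w\in A\cap\BD$ such that, with probability $p>0$, there is such a loop with $w\in O$ and $K\cap A=\emptyset$.

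Let $V$ and $E$ be associated with $A$ as in the previous proof. For $\eta>0$, let $G_\eta$ be the event that $\dist(L(w),\partial\BD)<\eta$. It belongs to $\CG_V$, because $w\notin V$.

On the above event of probability $p$, choose $w'\in O$ with $|w'|>1-\eta$. For $t$ close to $T$, both $f_t(w)$ and $f_t(w')$ lie in $\intr(M)$, and $f_t^{-1}([L(0)])$ misses $A$. The ensemble $f_t^{-1}(\Gamma|_{C_t})$ then satisfies $E\cap G_\eta$. By Lemma~\ref{lem:discrete}, Fatou's lemma and \eqref{eq:domination},
\[
p\le\liminf_{\delta\to0}\BP_\delta[E\cap G_\eta]\le\BP[G_\eta].
\]
The right-hand side tends to $0$ with $\eta$, a contradiction.
\end{proof}

For $z\in\BD$, put $q_t(z)=|f_t^{-1}(z)|$ if $z\in C_t$, and $q_t(z)=1$ otherwise. This process is adapted, and it is non-decreasing by the Schwarz lemma. If it stays bounded away from $1$ before time $T$, then $f_-$ sends any limit point of $f_t^{-1}(z)$ to $z$. Hence
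\begin{equation}\label{eq:q}
\lim_{t\uparrow T}q_t(z)=\begin{cases}|f_-^{-1}(z)|,&z\in C_-,\\ 1,&z\notin C_-.\end{cases}
\end{equation}

\begin{lemma}\label{lem:nopinch}
Fix $z\in\BD$. Almost surely, if $z\in C_t$ for all $t<T$, then $z\in C_-$.
\end{lemma}

\begin{proof}
Consider the stopping times $\sigma_n=\inf\{t:q_t(z)>1-1/n\}$. On the event that the statement fails, \eqref{eq:q} shows that $\sigma_n<T$ for every $n$ and that $\sigma_n\to T$. By Proposition~\ref{prop:markov}, $\BP[0<T-\sigma_n\le\delta]\le\delta$ for every $\delta>0$. By Fatou's lemma the event has probability at most $\delta$, so it is null.
\end{proof}

\section{Uniqueness in law of the exploration}\label{sec:law}

\subsection{One target point}

\begin{proposition}\label{prop:onetarget}
The joint law of $(C_t)_{t\ge0}$ and $L(0)$ depends only on $\kappa$.
\end{proposition}

\begin{proof}
We turn composition of conformal maps into multiplication of matrices, and then take expectations.

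\Step{1}{A matrix representation} Let $f\colon\BD\to\BD$ be holomorphic with $f(0)=0$ and $f'(0)>0$. Let $\mathsf C_n(f)$ be its $n\times n$ Carleman matrix, whose $(i,j)$ entry is the coefficient of $z^j$ in $f(z)^i$ for $1\le i,j\le n$. Its entries have modulus at most $1$. It is upper triangular with diagonal entries $f'(0)^i$, and $\mathsf C_n(f\circ\widetilde f)=\mathsf C_n(f)\mathsf C_n(\widetilde f)$. For integers $p,q\ge0$, put
\[
R(f)=\mathsf C_n(f)^{\otimes p}\otimes\overline{\mathsf C_n(f)}^{\,\otimes q}.
\]
Then $R$ is bounded, continuous and multiplicative. In the lexicographic order, $R(f)$ is upper triangular with positive diagonal. Every monomial in the Taylor coefficients of $f$ and their conjugates is an entry of $R(f)$ for some $n,p,q$.

\Step{2}{Solving for the semigroup} Put
\[
\mathsf M_t=\BE[R(f_t);\,T>t],\qquad\mathsf S=\BE[R(g)],\qquad\mathsf N=\BE[R(k)].
\]
The matrix $\mathsf S$ is triangular with positive diagonal, hence invertible. It is defined from the $\CLE_\kappa$ alone. By Proposition~\ref{prop:K}, the matrix $\mathsf N$ also depends only on $\kappa$.

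Apply Proposition~\ref{prop:markov} at time $s$, and use tildes for the new labeled ensemble. On $\{T>s\}$ we have $T=s+\widetilde T$ and $g=f_s\circ\widetilde g$, and $f_{s+t}=f_s\circ\widetilde f_t$ for $t<\widetilde T$. It follows that
\[
\mathsf M_{s+t}=\mathsf M_s\mathsf M_t\qquad\text{and}\qquad\mathsf S=\BE[R(g);\,T\le\delta]+\mathsf M_\delta\,\mathsf S.
\]
By Lemma~\ref{lem:discrete}, $\BE[R(g);\,T\le\delta]=\delta\mathsf N+o(\delta)$. Hence $\mathsf M_\delta=\mathrm{Id}-\delta\,\mathsf N\mathsf S^{-1}+o(\delta)$, and
\begin{equation}\label{eq:semigroup}
\mathsf M_t=\lim_{m\to\infty}(\mathsf M_{t/m})^m=\exp\big(-t\,\mathsf N\mathsf S^{-1}\big).
\end{equation}

\Step{3}{Conclusion} The Taylor coefficients of $f_t$ are bounded, so their moments determine their joint law. By \eqref{eq:semigroup}, the measure $\BP[f_t\in\cdot\,,\ T>t]$ therefore depends only on $\kappa$. By the Markov property, so does the law of $(f_{t_1},\dots,f_{t_m},g)$ restricted to $\{T>t_m\}$, for all $0\le t_1<\dots<t_m$. These measures determine the joint law of $L(0)$ and the $C_t$ at rational times. The other $C_t$ are recovered from $C_t=\bigcup_{s>t}C_s$.
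\end{proof}

\subsection{Several target points}

\begin{proof}[Proof of Proposition~\ref{prop:law}]
We show by induction on $n$ that, for all distinct $z_1,\dots,z_n\in\BD$, the law of $(L(z_i),T_{z_i})_{i\le n}$ depends only on $\kappa$ and the points. By Proposition~\ref{prop:onetarget} and (B), this is true of the law of
\[
\Pi=\big((C_t(z_1))_{t\ge0},\,L(z_1)\big).
\]
This settles the case $n=1$. Let $n\ge2$. By (B), Lemmas~\ref{lem:noties} and~\ref{lem:nopinch} hold with any rational point in place of $0$. In particular, Lemma~\ref{lem:noties} holds a.s.\ for all loops at once.

\Step{1}{The separation time} Let $\sigma$ be the first time at which $z_1,\dots,z_n$ do not all lie in $C_t(z_1)$. By (A1), this first time exists and is positive. It is a stopping time, and $\sigma\le T_{z_i}$ for all $i$. Put $O_i=C_\sigma^-(z_i)$. For $t<\sigma$ we have $C_t(z_i)=C_t(z_1)$. So by \eqref{eq:kernel}, $\sigma$ and $O_1,\dots,O_n$ are functions of $\Pi$.

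The interior of a loop with label $\sigma$ lies in a single component of $\BD\setminus B_\sigma^-$. Call the loop \emph{new} if this component is one of the $O_i$. By Lemma~\ref{lem:balls}(b), the set $O_i\setminus B_\sigma$ is obtained from $O_i$ by removing the sets $[L]$ with $L$ new.

\Step{2}{The case where the $O_i$ are not all equal} Suppose that $L(y)$ is new, where $y\in O_i$ is rational. Choose $j$ with $O_j\ne O_i$. Then $z_j\in C_t(y)$ for all $t<T_y=\sigma$, while $z_j\notin C^-_{T_y}(y)$. By Lemma~\ref{lem:nopinch}, this has probability zero. So a.s.\ there is no new loop, and $C_\sigma(z_i)=O_i$ for every $i$.

\Step{3}{The case where all the $O_i$ equal one domain $O$} There is a new loop $L$, since otherwise $C_\sigma(z_1)=O$ would contain all the points. By Lemma~\ref{lem:noties}, it is the only new loop, and $O\setminus[L]$ is a single component of $\BD\setminus B_\sigma$. So $L$ surrounds at least one of the points, and those that it does not surround lie in $O\setminus[L]$.

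The loop $L$ can be read from $\Pi$. If $T_{z_1}=\sigma$, then $L=L(z_1)$. Otherwise $\intr(L)=O\setminus\overline{C_\sigma(z_1)}$.

\Step{4}{Conclusion} In both cases, the following data are $\CF_{\sigma+}$-measurable and are obtained from $\Pi$ by a rule that does not involve $d$: the time $\sigma$, the domains $C_\sigma(z_i)$, and the loops $L(z_i)$ with $T_{z_i}=\sigma$. Their joint law thus depends only on $\kappa$ and the points. Each domain $C_\sigma(z_i)$ contains at most $n-1$ of the points. By Proposition~\ref{prop:markov}, given $\CF_{\sigma+}$, the distinct non-empty domains carry independent conformal images of $\Lambda$, with labels shifted by $\sigma$. The induction hypothesis determines the conditional law of the remaining pairs $(L(z_i),T_{z_i})$.
\end{proof}

\section{Non-existence for $\kappa<4$}\label{sec:nonexistence}

The loop $L(0)$ passes through a point chosen according to harmonic measure in $C_-$. When $T$ is small, the hyperbolic geometry of $C_-$ is close to that of $\BD$ along a long segment. Comparing the resulting lower bound with Theorem~\ref{thm:exponent} will give $\kappa=4$.

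Let $\rho_\Omega$ denote hyperbolic distance in $\Omega$, scaled so that $\rho_\BD(0,r)=\log\frac{1+r}{1-r}$. Put $x_j=\tanh(j/2)$, so that $\rho_\BD(x_j,x_{j+1})=1$. Put also $\eps_n=1-x_n=2/(e^n+1)$.

\begin{proof}[Proof of Proposition~\ref{prop:kappa}]
Fix $\eta>0$ and $n\ge1$. For a simply connected domain $\Omega\subseteq\BD$ containing $0$, put $F(\Omega)=\exp(-\rho_\Omega(0,x_n))$ if $x_n\in\Omega$, and $F(\Omega)=0$ otherwise.

\Step{1}{Reduction to hyperbolic distance} The point $\xi$ is uniform and independent of $f_-$, by Proposition~\ref{prop:K} and Lemma~\ref{lem:discrete}. By Lemma~\ref{lem:k}, the radial limit $f_-(\xi)$ lies on $L(0)$. Let $u(w)$ be the probability that a Brownian motion from $w$ leaves $C_-$ at a point of $\Delta(1,2\eps_n)$. Then
\[
\BP[L(0)\cap\Delta(1,2\eps_n)\ne\emptyset]\ge\BE[u(0)].
\]
A Brownian motion from $x_n$ leaves $\BD$ before leaving $\Delta(1,2\eps_n)$ with probability at least a universal $c_0>0$. So $u(x_n)\ge c_0$ whenever $x_n\in C_-$. Harnack's inequality gives $u(0)\ge c_0F(C_-)$, and hence
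\begin{equation}\label{eq:harnack}
\BP[L(0)\cap\Delta(1,2\eps_n)\ne\emptyset]\ge c_0\,\BE[F(C_-)].
\end{equation}

\Step{2}{Distortion at small times} Injective holomorphic maps $f\colon\BD\to\BD$ with $f(0)=0$ converge to the identity when $f'(0)\to1$. So there is $\theta=\theta(\eta)<1$ such that $f'(0)\ge\theta$ implies $x_1\in f(\BD)$ and $\rho_{f(\BD)}(0,x_1)\le1+\eta$.

By \eqref{eq:semigroup} with $R(f)=f'(0)$, we have $\BE[f_t'(0);\,T>t]=e^{-at}$ for some $a\in(0,\infty)$. Apply Markov's inequality to $1-f_t'(0)\one_{T>t}$. It shows that the event
\[
\big\{x_{j+1}\in C_t(x_j)\ \text{ and }\ \rho_{C_t(x_j)}(x_j,x_{j+1})\le1+\eta\big\}
\]
fails with probability at most $at/(1-\theta)$ when $j=0$. By (B), the same bound holds for every $j$. Put $s_n=(1-\theta)/(2an)$. A union bound over $0\le j<n$ and the triangle inequality give
\begin{equation}\label{eq:smalltime}
\BE[F(C_t);\,T>t]\ge\tfrac12e^{-(1+\eta)n}\qquad\text{for }t\le s_n.
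\end{equation}

\Step{3}{Conclusion} By the Markov property,
\[
\BE[F(C_{\tau_\delta})]=(1-e^{-\delta})\sum_{j\ge0}\BE[F(C_{j\delta});\,T>j\delta].
\]
As $\delta\to0$, the left-hand side tends to $\BE[F(C_-)]$, by \eqref{eq:q} and bounded convergence. So \eqref{eq:smalltime} gives $\BE[F(C_-)]\ge\frac12s_ne^{-(1+\eta)n}$. Combining this with \eqref{eq:harnack} and Theorem~\ref{thm:exponent}, we get
\[
e^{-(8/\kappa-1+o(1))n}\ge\frac{c_0(1-\theta)}{4an}\,e^{-(1+\eta)n}\qquad\text{as }n\to\infty.
\]
Thus $8/\kappa-1\le1+\eta$ for every $\eta>0$, that is, $\kappa\ge4$.
\end{proof}

\section{Recovering the metric}\label{sec:recover}

For a planar continuum $S$, let $\Fill(S)$ be the complement of the unbounded component of $\BC\setminus S$. Its boundary is connected and contained in $S$. We write $P^\circ$ for the interior of a set $P$.

We need two elementary facts. First, filling commutes with decreasing intersections of continua. Indeed, a path to infinity that avoids the intersection avoids one of the sets.

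Second, if two filled continua $P$ and $Q$ intersect and have disjoint boundaries, then $P\subset Q^\circ$ or $Q\subset P^\circ$. To see this, note that $\partial P$ either lies in $Q^\circ$ or misses $Q$, and likewise with the roles exchanged. If $\partial P\subset Q^\circ$, then the unbounded connected set $\BC\setminus Q^\circ$ misses $\partial P$, so $P\subset Q^\circ$. If $\partial P$ misses $Q$ and $\partial Q$ misses $P$, then $P\cap Q$ is open and compact, hence empty.

\begin{proof}[Proof of Proposition~\ref{prop:recover}]
We write $B$ and $\widetilde B$ for the balls of $d$ and $\widetilde d$.

\Step{1}{The filled balls agree} We claim that $\Fill(B_t(L))=\Fill(\widetilde B_t(L))$ for every loop $L$ and $t\ge0$. For $t\ge t_L$, both sets equal $\overline\BD$. For $t<t_L$, the ball $B_t(L)$ is a continuum in $\BD$, and its filling is the intersection of the dyadic domains that contain it.

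Let $V$ be a dyadic domain containing $L$, and let $W$ be the component of $V^\star$ containing $L$. By Lemma~\ref{lem:balls}(a), every $[M]$ that meets $B_t(L)$ is contained in it. So if $B_t(L)\subset V$, then $B_t(L)\subset V^\star$, and $B_t(L)\subset W$ by connectedness. Thus $B_t(L)\subset V$ if and only if $t<e_W(L)$. This condition is the same for both metrics, which proves the claim.

\Step{2}{Two outer boundaries meet} Let $L\ne M$ be loops and $r=d(L,M)$. For $u\in[0,r]$, put
\[
P_u=\Fill(B_u(L)),\qquad Q_u=\Fill(B_{r-u}(M)).
\]
These sets intersect by (A2). We claim that $\partial P_u$ meets $\partial Q_u$ for some $u$.

Suppose not. Then $[0,r]$ is the disjoint union of $S=\{u:P_u\subset Q_u^\circ\}$ and $S'=\{u:Q_u\subset P_u^\circ\}$. Since $[L]$ and $[M]$ are disjoint, $0\in S$ and $r\in S'$. Since $P_u$ increases and $Q_u$ decreases, $S$ and $S'$ are intervals with a common endpoint $v$. Exchanging the roles of $L$ and $M$ if necessary, we may assume that $v\in S'$. Then $v>0$ and $S=[0,v)$.

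For $u\le u'<v$ we have $B_u(L)\subset Q_{u'}$. By (A1), $\bigcap_{u'<v}Q_{u'}=Q_v$. Hence $B_v^-(L)\subseteq Q_v$. Now let $Y\in\hG$ satisfy $d(L,Y)=v$. By Lemma~\ref{lem:balls}(a), $[Y]$ meets $B_v^-(L)$, and so it meets $Q_v$. By the same lemma, $[Y]$ is either contained in $B_{r-v}(M)$ or disjoint from it. In the second case it is a connected set that misses $\partial Q_v$. In both cases $[Y]\subseteq Q_v$. Lemma~\ref{lem:balls}(b) now gives $B_v(L)\subseteq Q_v$. Therefore $P_v\subseteq Q_v\subset P_v^\circ$, which is impossible for a non-empty compact set.

\Step{3}{Conclusion} Choose $u$ as in Step~2. By Step~1, $\partial P_u\subseteq\widetilde B_u(L)$ and $\partial Q_u\subseteq\widetilde B_{r-u}(M)$. These two $\widetilde d$-balls therefore meet, and (A2) gives $\widetilde d(L,M)\le r=d(L,M)$. The reverse inequality follows by symmetry. The distances to $\partial\BD$ agree by hypothesis, so $d=\widetilde d$.
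\end{proof}

\end{document}
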